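# Sharp convergence orders of the ADI scheme for Maxwell's equations on general three-dimensional domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Alternating Direction Implicit (ADI) scheme for Maxwell's equations is unconditionally stable, requires only one-dimensional solves, and is known to have order two on cuboids with regular coefficients. We prove that it converges on every bounded Lipschitz domain, for arbitrary bounded measurable coefficients. For curved or slanted walls and dielectric inclusions its order is exactly 1/2, and at a smooth wall we compute the error constant. Enforcing Gauss's laws once, at the output time, doubles the order of the time discretization, and the doubled order is sharp as well. On the Yee grid, the upper bound of order 1/2 holds for all Courant numbers and the lower bound for all sufficiently large ones.

## 1 Introduction

Electromagnetic waves in a bounded domain $\Omega\subset\mathbb R^3$ with a perfectly conducting wall satisfy

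$$
\varepsilon E'=\operatorname{curl}H-J,\quad \mu H'=-\operatorname{curl}E\quad\text{in }\Omega,\qquad E\times\nu=0\quad\text{on }\partial\Omega\qquad(0\le t\le T). \tag{1.1}
$$

Here $J$ is a given current and $\nu$ is the outward unit normal. With $u=(E,H)$ and $f=(-J/\varepsilon,0)$ we write (1.1) as $u'=Mu+f$. Explicit time stepping on the grid of Yee [21] becomes expensive when the geometry forces a mesh width far below the wavelength. ADI time stepping was developed for this situation.

Write $\operatorname{curl}=C_1-C_2$, where

$$
C_1v=(\partial_2v_3,\partial_3v_1,\partial_1v_2),\qquad C_2v=(\partial_3v_2,\partial_1v_3,\partial_2v_1),
$$

and split $M=A+B$ with

$$
A(E,H)=(\varepsilon^{-1}C_1H,\ \mu^{-1}C_2E),\qquad B(E,H)=-(\varepsilon^{-1}C_2H,\ \mu^{-1}C_1E).
$$

For a step size $\tau>0$ put $k=\tau/2$, $t_n=n\tau$ and $f_n=f(t_n-k)$. The *ADI scheme* computes $U_n\approx u(t_n)$ from

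$$
\begin{cases}
(I-kA)U_{n-1/2}=(I+kB)U_{n-1}+kf_n,\\
(I-kB)U_n=(I+kA)U_{n-1/2}+kf_n.
\end{cases} \tag{1.2}
$$

This scheme of Peaceman–Rachford type is due to Namiki [16] and Zheng, Chen & Zhang [24]. On the Yee grid it is called ADI-FDTD, and all its linear systems are tridiagonal.

Second-order convergence on cuboids was proved by Gao & Zhang [9], Hochbruck, Jahnke & Schnaubelt [12] and Eilinghoff & Schnaubelt [7]. Hochbruck & Köhler [13] treated discontinuous Galerkin discretizations for sufficiently regular solutions. For a heterogeneous cuboid, Zerulla & Jahnke [23] obtained a rate half an order below the classical one. For a cuboid containing a rectangular waveguide, Zerulla [22] constructed a different splitting of order one.

The method is also applied to curved conductors, slanted interfaces and re-entrant edges, and a loss of accuracy where the fields vary rapidly has long been observed, see García, Lee & Hagness [10]. The results above do not cover such geometries. At a curved wall, for example, even a polynomial solution need not lie in the domain of $B$. To our knowledge, the order of (1.2) in general geometry has remained open.

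In this paper we bound the error by a quantity $\eta=\eta(\tau)$ that is defined by a static approximation problem and always tends to zero. After one projection onto Gauss's laws the error is $\mathcal O(\eta^2)$ (Theorem 4). For Lipschitz walls and inclusions, with any contrast, $\eta=\mathcal O(\tau^{1/2})$ (Theorem 6). The resulting orders $1/2$ and $1$ cannot be improved (Theorem 7). For a smooth cavity with $\varepsilon=\mu=1$ we prove (Theorem 8)

$$
\lim_{\tau=t/n\to0}\frac{\|U_n-u(t)\|^2}{\tau}=\frac14\int_{\partial\Omega}\sigma\,|E(t)\cdot\nu|^2\,dS,\qquad
\sigma=\big(\nu_1^2\nu_2^2+\nu_2^2\nu_3^2+\nu_3^2\nu_1^2\big)^{1/2}. \tag{1.3}
$$

The weight $\sigma$ vanishes exactly where the normal is parallel to a coordinate axis, so this term is absent on cuboids. As in [12, 22, 23], Sections 2 and 3 keep the space variable continuous. Section 4 treats the Yee grid.

## 2 Convergence analysis

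### 2.1 Preliminaries

Let $\Omega$ be a bounded Lipschitz domain. Let $\varepsilon,\mu$ be measurable scalar functions, bounded above and below by positive constants. On $X=L^2(\Omega)^6$ we use the inner product with norm

$$
\|(E,H)\|^2=\int_\Omega\varepsilon|E|^2+\mu|H|^2 .
$$

For single fields, $\|\cdot\|$ is the $L^2$ norm. A tilde denotes extension by zero to $\mathbb R^3$. The operator domains are

$$
\begin{aligned}
D(M)&=\{(E,H)\in X:\ \operatorname{curl}\tilde E\in L^2(\mathbb R^3)^3,\ \operatorname{curl}H\in L^2(\Omega)^3\},\\
D(A)&=\{(E,H)\in X:\ C_2\tilde E\in L^2(\mathbb R^3)^3,\ C_1H\in L^2(\Omega)^3\},\\
D(B)&=\{(E,H)\in X:\ C_1\tilde E\in L^2(\mathbb R^3)^3,\ C_2H\in L^2(\Omega)^3\}.
\end{aligned}
$$

Extension by zero corresponds to setting the electric unknowns in the conductor to zero, as is done on the grid. In each of the three cases $C_c^\infty(\Omega)^3$ is dense, in the graph norm, among the admissible fields $E$; the mollifiers of Appendix A show this. Since $C_1$ and $-C_2$ are formally adjoint, $M$, $A$ and $B$ are skew-adjoint. In particular, (1.2) is well defined for $U_0\in D(B)$, and

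$$
\|(I\pm kB)v\|=\|v\|_B:=\big(\|v\|^2+k^2\|Bv\|^2\big)^{1/2}.
$$

The space $Y=D(A)\cap D(B)$ contains $H_0^1(\Omega)^3\times H^1(\Omega)^3$ and is contained in $D(M)$. On $Y$ we have $M=A+B$.

Let $N=\ker M$, and let $P$ be the orthogonal projection onto $N^\perp$. The space $N$ contains $\nabla H^1_0(\Omega)\times\nabla H^1(\Omega)$. Define

$$
Z=\Big\{(E,H)\in D(M):\ \operatorname{div}(\varepsilon E)\in L^2(\Omega),\ \int_\Omega\mu H\cdot\nabla\psi=0\ \text{ for all }\psi\in H^1(\Omega)\Big\},
$$

with $\|z\|_Z=\|z\|+\|Mz\|+\|\operatorname{div}(\varepsilon E)\|$ for $z=(E,H)$. The embedding of $Z$ into $X$ is compact [17, 20]. As a standard consequence, $M$ maps $D(M)\cap N^\perp\subset Z$ bijectively onto $N^\perp$, and

$$
\|z\|_Z\le C\|Mz\|\qquad(z\in D(M)\cap N^\perp). \tag{2.1}
$$

We assume that $J\in C^5(\mathbb R;H(\operatorname{div},\Omega))$ and that the system starts from rest. Thus $J(t)=0$ and $u(t)=0$ for $t\le0$, and $U_n=0$ for $n\le0$. Duhamel's formula and the relations

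$$
Mu=u'-f,\qquad \operatorname{div}(\varepsilon E)=-\int_0^t\operatorname{div}J,\qquad \mu H=-\operatorname{curl}\int_0^tE
$$

give $u\in C^5(\mathbb R;X)\cap C^4(\mathbb R;Z)$. No further spatial regularity is assumed.

Throughout, $\tau\le\delta_0$, with $\delta_0$ from Lemma 2 below, and $n\tau\le T$. *The positive constants $c$, $C$ and the constants in $\mathcal O$-terms may depend on the problem data. They do not depend on $\tau$, $n$ or, in Section 4, the mesh width.*

For a sequence $V_n$ write $\partial_\tau V_n=(V_n-V_{n-1})/\tau$ and $\bar V_n=(V_n+V_{n-1})/2$. We put $u_n=u(t_n)$ and $e_n=U_n-u_n$.

### 2.2 Error recursion

We first compare (1.2) with an arbitrary sequence. The next lemma holds for any pair of skew-adjoint operators.

**Lemma 1.** *Let $U_n$ solve (1.2) for some $U_0\in D(B)$ and $f_n\in X$. For $V_n\in Y$ and $Q_n\in D(A)$ define*

$$
d_n=\partial_\tau V_n-M\bar V_n+k^2AQ_n-f_n,\qquad g_n=k(B\partial_\tau V_n-Q_n).
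$$

*Then*

$$
\|V_n-U_n\|_B\le\|V_0-U_0\|_B+\tau\sum_{j=1}^n\big(\|d_j\|+\|g_j\|\big).
$$

*Proof.* Set $V_{n-1/2}=\bar V_n-k^2Q_n$. Using $V_n=\bar V_n+k\partial_\tau V_n$ and $V_{n-1}=\bar V_n-k\partial_\tau V_n$ we find

$$
\begin{aligned}
(I-kA)V_{n-1/2}&=(I+kB)V_{n-1}+kf_n+k(d_n+g_n),\\
(I-kB)V_n&=(I+kA)V_{n-1/2}+kf_n+k(d_n-g_n).
\end{aligned}
$$

Subtract (1.2) and use $\|(I+kA)v\|=\|(I-kA)v\|$. This gives

$$
\|V_n-U_n\|_B\le\|V_{n-1}-U_{n-1}\|_B+\tau(\|d_n\|+\|g_n\|).\qquad\blacksquare
$$

We also record that (1.2) is equivalent to

$$
U_{n-1/2}=\bar U_n-k^2B\partial_\tau U_n,\qquad \partial_\tau U_n=AU_{n-1/2}+B\bar U_n+f_n. \tag{2.2}
$$

### 2.3 Local discretization errors

The defect of the exact solution in the unsplit Crank–Nicolson scheme is

$$
r_n=\partial_\tau u_n-M\bar u_n-f_n .
$$

Since $Mu=u'-f$, it is a sum of two quadrature errors, which involve $u'''$ and $f''$. Therefore

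$$
\|\partial_\tau^mr_n\|\le C\tau^2\quad(m\le2),\qquad \|\partial_\tau^mu_n\|_Z\le C\quad(m\le3). \tag{2.3}
$$

In general $u_n\notin Y$, so we cannot take $V_n=u_n$ in Lemma 1. We shall move $u_n$ into $Y$ without changing $Mu_n$. The cost of this is controlled by the modulus of continuity

$$
\omega(v,\delta)=\sup_{|\zeta|\le\delta}\|\tilde v(\cdot+\zeta)-\tilde v\|_{L^2(\mathbb R^3)} .
$$

**Lemma 2.** *There exists $\delta_0\in(0,1]$ with the following property. For $v\in D(M)$ and $0<\delta\le\delta_0$ there is $w\in H^1_0(\Omega)^3\times H^1(\Omega)^3$ such that $w-v\in\nabla H_0^1(\Omega)\times\nabla H^1(\Omega)$ and*

$$
\|w-v\|+\delta\|w\|_{H^1}\le C\big(\omega(v,\delta)+\delta\|v\|+\delta\|Mv\|\big).
$$

*The constant $C$ is independent of $v$ and $\delta$.*

Appendix A contains the proof. For $v\in D(M)$ we now define

$$
\kappa(v)=\min\Big\{\big(\|w-v\|^2+k^2\|Bw\|^2\big)^{1/2}:\ w\in Y,\ Mw=Mv\Big\}.
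$$

The pairs $(w-v,kBw)$ occurring here form an affine subspace of $X\times X$. It is nonempty by Lemma 2. It is closed because $Aw=Mv-Bw$ and $A$, $B$ are closed. Hence there is a unique minimizer $w=\Pi v$. Among the admissible $w$ it is characterized by

$$
(\Pi v-v,g)+k^2(B\Pi v,Bg)=0\qquad(g\in N\cap Y),
$$

so $\Pi$ is linear. This condition is a weak form of the modified Gauss law that Smithe, Cary & Carlsson [19] found for (1.2).

Finally, put

$$
\eta=\tau+\sup_{0\ne z\in Z}\frac{\kappa(z)}{\|z\|_Z}.
$$

Lemma 2 with $\delta=\tau$ gives

$$
\eta\le C\Big(\tau+\sup_{\|z\|_Z\le1}\omega(z,\tau)\Big). \tag{2.4}
$$

In particular, $\eta$ is bounded.

Let $m\in\{0,1,2\}$. The sequence $\partial_\tau^mU_n$ solves (1.2) with source $\partial_\tau^mf_n$ and zero initial value. Apply Lemma 1 to it with $V_n=\Pi\partial_\tau^mu_n$ and $Q_n=0$. As $M\Pi=M$, the local errors are

$$
d_n=(\Pi-I)\partial_\tau^{m+1}u_n+\partial_\tau^mr_n,\qquad g_n=kB\Pi\partial_\tau^{m+1}u_n .
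$$

Both are $\mathcal O(\eta)$ by (2.3), and so is $\kappa(\partial_\tau^mu_n)$. It follows that

$$
\|\partial_\tau^me_n\|+k\|B\partial_\tau^mU_n\|\le C\eta\qquad(m=0,1,2). \tag{2.5}
$$

### 2.4 Main convergence theorem

The component of the solution in $N$ is known from the data, because $(I-P)u'=(I-P)f$. We can therefore form the *projected approximation*

$$
\widehat U_n=PU_n+(I-P)\int_0^{t_n}f(t)\,dt,\qquad\text{for which}\qquad \widehat U_n-u_n=Pe_n .
$$

This is the usual divergence cleaning. If $\Omega$ is simply connected with connected boundary, it amounts to two scalar Poisson problems. It is performed only when output is wanted and is not fed back into (1.2).

To estimate $Pe_n$ we use an idea of Hundsdorfer [14], see also [15, Lemma 1]. If $R$ is the propagator, local errors of the form $(R-I)\rho_n$ can be summed by parts. We need the following weak version.

**Lemma 3.** *Let $p_n,\rho_n\in X$ with $p_0=\rho_0=0$. Suppose that*

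$$
(\partial_\tau p_n,z)+(\bar p_n-\rho_n,Mz)=0\qquad(z\in D(M),\ n\ge1).
$$

*Then $\|p_n\|\le2\sum_{j=1}^n\|\rho_j-\rho_{j-1}\|$.*

*Proof.* Since $M$ is skew-adjoint, $q=\bar p_n-\rho_n$ lies in $D(M)$ and $Mq=\partial_\tau p_n$. Hence $p_n-\rho_n=(I+kM)q$ and $p_{n-1}-\rho_n=(I-kM)q$ have the same norm. Thus

$$
\|p_n-\rho_n\|\le\|p_{n-1}-\rho_{n-1}\|+\|\rho_n-\rho_{n-1}\| .
$$

Sum this inequality and add $\|\rho_n\|\le\sum_{j=1}^n\|\rho_j-\rho_{j-1}\|$. $\blacksquare$

**Theorem 4.** *Under the assumptions of Section 2.1,*

$$
\|U_n-u(t_n)\|+\tau\|BU_n\|\le C\eta\qquad\text{and}\qquad\|\widehat U_n-u(t_n)\|\le C\eta^2 .
$$

*Proof.* The first bound is (2.5) with $m=0$.

For the second, test (2.2) with $y\in Y$ to obtain

$$
(\partial_\tau U_n,y)+(\bar U_n,My)=k^2(B\partial_\tau U_n,Ay)+(f_n,y).
$$

The exact solution satisfies $(\partial_\tau u_n,y)+(\bar u_n,My)=(f_n+r_n,y)$. Let $z\in D(M)\cap N^\perp$ and choose $y=\Pi z$, so that $My=Mz$ and $Ay=Mz-B\Pi z$. Subtraction gives

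$$
(\partial_\tau e_n,z)+(\bar e_n,Mz)=F_n(z),
$$

where

$$
F_n(z)=(\partial_\tau e_n,z-\Pi z)+k^2(B\partial_\tau U_n,Mz-B\Pi z)-(r_n,\Pi z).
$$

By (2.1) we have $\kappa(z)\le C\eta\|Mz\|$ and $\|\Pi z\|\le C\|Mz\|$. Using (2.3), and (2.5) with $m=2$, we obtain

$$
|\partial_\tau F_n(z)|\le C\eta\big(\kappa(z)+k\|Mz\|\big)+C\tau^2\|\Pi z\|\le C\eta^2\|Mz\| .
$$

As $z$ varies, $Mz$ runs through $N^\perp$. By the Riesz theorem there is a unique $\rho_n\in N^\perp$ with $F_n(z)=(\rho_n,Mz)$. It satisfies $\rho_0=0$ and $\|\partial_\tau\rho_n\|\le C\eta^2$.

With $p_n=Pe_n$, the identity in Lemma 3 now holds for $z\in D(M)\cap N^\perp$. For $z\in N$ both of its terms vanish. It therefore holds on all of $D(M)$, and the lemma yields $\|Pe_n\|\le C\eta^2$. $\blacksquare$

The first bound also holds for nonzero initial values, provided that $u\in C^3([0,T];X)\cap C^1([0,T];Z)$. Since $u(0)$ need not lie in $D(B)$, one then starts from $U_0=(I-kB)^{-1}u(0)$. The argument with $m=0$ acquires only the extra term

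$$
\|\Pi u(0)-U_0\|_B=\|(I-kB)\Pi u(0)-u(0)\|\le\sqrt2\,\kappa(u(0)).
$$

### 2.5 The size of $\eta$ in Theorem 4

We say that the medium has *Lipschitz inclusions* if both $\alpha=\varepsilon$ and $\alpha=\mu$ have the form

$$
\alpha=\alpha_0+\sum_lc_l\mathbf 1_{\Omega_l}.
$$

Here $\alpha_0$ is Lipschitz continuous on $\overline\Omega$ and the $c_l$ are real constants. The $\Omega_l$ are finitely many Lipschitz domains with $\overline{\Omega}_l\subset\Omega$ and pairwise disjoint boundaries. The sum may be empty.

**Lemma 5.** *If the medium has Lipschitz inclusions, then for all $z=(E,H)\in Z$ and $\delta>0$,*

$$
\omega(E,\delta)+\omega(\varepsilon E,\delta)+\omega(H,\delta)+\omega(\mu H,\delta)\le C\delta^{1/2}\|z\|_Z .
$$

This is proved in Appendix B.

**Theorem 6.** *In all cases $\eta\to0$ as $\tau\to0$. Moreover, $\eta=\mathcal O(\tau^s)$ in each of the following situations.*

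*(a) $s=1/2$ and the medium has Lipschitz inclusions.*

*(b) $0<s<1/2$ and $Z$ is continuously embedded in $H^s(\Omega)^6$.*

*(c) $1/2<s\le1$, $\overline\Omega$ is a finite union of closed cells of a tensor product grid, and restriction to each cell $K$ maps $Z$ continuously into $H^s(K)^6$.*

*Proof.* The unit ball of $Z$ is relatively compact in $X$, so the supremum in (2.4) tends to zero. Case (a) follows from (2.4) and Lemma 5. In case (b), extension by zero is bounded from $H^s(\Omega)$ to $H^s(\mathbb R^3)$, so that $\omega(z,\tau)\le C\tau^s\|z\|_Z$.

In case (c), let $\|z\|_Z\le1$. Lemma 2 with $\delta=\delta_0$ gives $z=w+(\nabla\varphi,\nabla\psi)$ with $\|w\|_{H^1}\le C$, $\varphi\in H^1_0(\Omega)$ and $\psi\in H^1(\Omega)$. The potentials have bounded $H^{1+s}$ seminorms on each cell. Since $1+s>3/2$, they are continuous on $\overline\Omega$, and $\varphi=0$ on $\partial\Omega$.

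Refine the grid so that all edge lengths are comparable to $\tau$. Let $\varphi_\tau,\psi_\tau$ be the continuous piecewise trilinear interpolants. Interpolation reproduces affine functions, so the fractional Bramble–Hilbert lemma [6] gives

$$
\|\nabla(\varphi-\varphi_\tau)\|+\tau\sum_{i\ne j}\|\partial_i\partial_j\varphi_\tau\|\le C\tau^s,
$$

and likewise for $\psi$. For $i\neq j$, the distribution $\partial_i\partial_j$ of a continuous piecewise trilinear function has no singular part on the cell faces. This applies to $\tilde\varphi_\tau$ on $\mathbb R^3$ and to $\psi_\tau$ on $\Omega$. Hence $y=w+(\nabla\varphi_\tau,\nabla\psi_\tau)$ lies in $Y$ and $My=Mz$. It follows that $\kappa(z)\le C\tau^s$. $\blacksquare$

For piecewise smooth coefficients on a Lipschitz partition, the hypothesis in (b) holds for some $s>0$, see [3]. In case (c) the projected approximation has order $2s>1$. In particular, piecewise $H^1$ regularity is enough for it to have order two.

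## 3 Sharpness of the error bounds

In this section $t\in(0,T]$ is fixed and $\tau=t/n$.

### 3.1 Lower bounds

Let $\mathbf e_j$ denote the coordinate vectors, and put

$$
\omega_1(E,\delta)=\sum_{(i,j)}\|\tilde E_i(\cdot+\delta\mathbf e_j)-\tilde E_i\|_{L^2(\mathbb R^3)} .
$$

The sum runs over the pairs $(3,2),(1,3),(2,1)$ that occur in $C_1$. We consider the condition

$$
\omega_1(E(t),\delta)\ge c_1\delta^\lambda\quad\text{for all small }\delta>0,\qquad\text{with some }c_1>0. \tag{3.1}
$$

It holds with $\lambda=1/2$ in the following situation. Near some point $x_0$, the wall or an interface is a $C^1$ surface, and $\tilde E(t)$ is continuous up to it from both sides. The jump of $\tilde E(t)$ at $x_0$ is nonzero, and the normal $\nu(x_0)$ is not parallel to a coordinate axis.

Indeed, the jump is a multiple of $\nu$ because $\operatorname{curl}\tilde E\in L^2$. One of the three pairs has $\nu_i(x_0)\nu_j(x_0)\ne0$. For this pair, $|\tilde E_i(x+\delta\mathbf e_j)-\tilde E_i(x)|\ge c$ on a set of measure at least $c\delta$.

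**Theorem 7.** *Let $0<s\le\lambda<1$. Assume $\eta=\mathcal O(\tau^s)$ and (3.1). Then, for all large $n$,*

$$
\|U_n-u(t)\|\ge c\,\tau^{\lambda(1-s)/(1-\lambda)} .
$$

*For $\lambda=s$ the error thus lies between two positive multiples of $\tau^s$. If $\lambda=s$ and $f$ takes its values in $N^\perp$, then also*

$$
\max_{j\le n}\|\widehat U_j-u(t_j)\|\ge c\,\tau^{2s}.
$$

*Proof.* The electric part $E^n$ of $U_n\in D(B)$ satisfies $\omega_1(E^n,\delta)\le C\delta\|BU_n\|$. By Theorem 4,

$$
c_1\delta^\lambda\le\omega_1(E(t),\delta)\le C\|e_n\|+C\delta\tau^{s-1}. \tag{3.2}
$$

Take $\delta=\theta\tau^{(1-s)/(1-\lambda)}$, with $\theta>0$ so small that $C\theta\le\frac12c_1\theta^\lambda$. This proves the first assertion.

For the second, (1.2) and the definition of $r_j$ give the energy identities

$$
\|U_j\|_B^2-\|U_{j-1}\|_B^2=2\tau(f_j,U_{j-1/2}),\qquad \|u_j\|^2-\|u_{j-1}\|^2=2\tau(f_j+r_j,\bar u_j).
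$$

Subtract them, sum over $j$ and insert (2.2):

$$
\|e_n\|^2+k^2\|BU_n\|^2=-2(u_n,e_n)+2\tau\sum_{j=1}^n\big[(f_j,\bar e_j)-k^2(f_j,B\partial_\tau U_j)-(r_j,\bar u_j)\big].
$$

Both $f_j$ and $u_n$ lie in $N^\perp$. With (2.3) and (2.5) we conclude that

$$
c\tau^{2s}\le\|e_n\|^2\le C\max_{j\le n}\|Pe_j\|+C\tau^{1+s}.
$$

Since $s<1$, the last term is $o(\tau^{2s})$. $\blacksquare$

### 3.2 The error constant at a smooth wall

Let $\partial\Omega$ be of class $C^\infty$, let $\varepsilon=\mu=1$ and let $J\in C^\infty(\mathbb R\times\overline\Omega)^3$. An $L^2$ field with vanishing tangential or normal trace, whose curl and divergence lie in $H^{m-1}$, belongs to $H^m$ [1]. Induction on $m$, applied to all time derivatives of $u$, shows that $u$ is smooth on $\mathbb R\times\overline\Omega$.

**Theorem 8.** *Under these assumptions (1.3) holds.*

*Proof.* Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Let $\chi=\chi(d)$ be a smooth cutoff, equal to one near the wall and supported in a collar where $d$ is smooth. Extend $\nu$, $\sigma$ and $q=E\cdot\nu$ from the wall into the collar as constants along normals, so that $\nabla d=-\nu$. Put

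$$
b=(\nu_2\nu_3,\nu_3\nu_1,\nu_1\nu_2),\qquad b^*=(\nu_2b_3,\nu_3b_1,\nu_1b_2).
$$

Then $b^*\cdot\nu=\sigma^2$. Fix $\gamma\in(0,1)$ and define

$$
\sigma_\gamma=(\sigma^2+\gamma^2)^{1/2},\qquad \ell=k\sigma_\gamma,\qquad L=\chi e^{-d/\ell},
$$

$$
\varphi=q\ell(\chi-L),\qquad G=\ell\sigma_\gamma^{-2}q'L\;b^*\times\nu,
$$

$$
V=(E+\nabla\varphi,\ H+G),\qquad W=(0,\ q\ell^{-1}Lb).
$$

A prime denotes a time derivative. On the wall $E=q\nu$ and $\nabla\varphi=-q\nu$. Hence $V$ takes values in $Y$. Clearly $W$ takes values in $D(A)$, and $V(0)=0$.

In this proof, $\mathcal O$-terms are uniform on $[0,T]\times\overline\Omega$, may be differentiated in time, and may depend on $\gamma$. The functions $\xi^me^{-\xi}$ are bounded for $\xi\ge0$. Therefore

$$
\nabla L=\ell^{-1}L\nu+\mathcal O(1),\qquad \partial_i\partial_jL=\ell^{-2}L\nu_i\nu_j+\mathcal O(\tau^{-1}).
$$

It follows that

$$
\begin{aligned}
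\nabla\varphi&=-qL\nu+\mathcal O(\tau),&\qquad \operatorname{curl}G&=\sigma_\gamma^{-2}q'L(b^*-\sigma^2\nu)+\mathcal O(\tau),\\
BV&=W+\mathcal O(1),& k^2AW&=(\sigma_\gamma^{-2}qLb^*,\,0)+\mathcal O(\tau).
\end{aligned}
$$

Also $MV=Mu+(\operatorname{curl}G,0)$ and $G=\mathcal O(\tau)$. The terms containing $b^*$ cancel in the residual, leaving

$$
V'-MV+k^2AW'-f=(-\gamma^2\sigma_\gamma^{-2}q'L\nu,\ 0)+\mathcal O(\tau). \tag{3.3}
$$

Integration along normals bounds the squared norm of the leading term by

$$
C\int_{\partial\Omega}\gamma^4\sigma_\gamma^{-4}\ell\,dS\le C\gamma\tau,
$$

where $C$ is independent of $\gamma$.

Apply Lemma 1 with $V_j=V(t_j)$ and $Q_j=(W(t_j)-W(t_{j-1}))/\tau$. Then $g_j=\mathcal O(\tau)$. The second time derivatives of $MV$ and $f$ are $\mathcal O(1)$, so $d_j$ is the mean of (3.3) over $[t_{j-1},t_j]$ up to $\mathcal O(\tau^2)$. Hence

$$
\|U_n-V(t)\|\le C(\gamma\tau)^{1/2}+\mathcal O(\tau).
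$$

On the other hand, $V-u=(-qL\nu,0)+\mathcal O(\tau)$ and $\int_0^\infty e^{-2\xi/\ell}d\xi=\tau\sigma_\gamma/4$. Thus

$$
\tau^{-1}\|V(t)-u(t)\|^2\longrightarrow\frac14\int_{\partial\Omega}\sigma_\gamma\,q(t)^2\,dS .
$$

Let first $\tau\to0$ and then $\gamma\to0$. $\blacksquare$

### 3.3 Examples

Let $\varepsilon=\mu=1$, and let $\beta$ be a smooth function that vanishes for $t\le0$.

*The unit ball.* The field $E_*=2(1-|x|^2)\mathbf e_3+x_3x$ is divergence free and equals $x_3\nu$ on the sphere. Its curl is $5\,\mathbf e_3\times x$. Hence

$$
E=\beta'E_*,\qquad H=-5\beta\,\mathbf e_3\times x,\qquad J=-10\beta\,\mathbf e_3-\beta''E_*
$$

solve (1.1), and $f$ takes its values in $N^\perp$. This solution is a quadratic polynomial in $x$. Yet, whenever $\beta'(t)\ne0$,

$$
\|U_n-u(t)\|^2\sim\frac{\tau\,\beta'(t)^2}{12}\int_{|x|=1}\sigma\,dS .
$$

By Theorems 4, 6 and 7, the maximal error of the projected approximation on $[0,t]$ lies between $c\tau$ and $C\tau$.

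*An L-shaped prism.* Let the faces be parallel to the coordinate planes, with the re-entrant edge along the $x_3$-axis. Then $Z$ embeds in $H^s(\Omega)^6$ for every $s<2/3$, see [4]. Theorems 4 and 6(c) give every order below $2/3$ for $U_n$, and every order below $4/3$ for $\widehat U_n$.

For a lower bound, use polar coordinates $r,\vartheta$ about the edge. Let $\varphi$ be $r^{2/3}\sin(2\vartheta/3)$ multiplied by smooth cutoffs in $r$ and $x_3$. Then $\varphi\in H_0^1(\Omega)$ and $\Delta\varphi\in L^2(\Omega)$. The field $u=(\beta\nabla\varphi,0)$ solves (1.1) with $J=-\beta'\nabla\varphi$. If $\beta(t)\ne0$, scaling in $(x_1,x_2)$ gives (3.1) with $\lambda=2/3$. Letting $s\uparrow2/3$ in Theorem 7 shows that $U_n$ has no order above $2/3$.

## 4 Full discretization

On the Yee grid of width $h$, the component $E_i$ lives on $h(\mathbb Z^3+\frac12\mathbf e_i)$. The component $H_i$ lives on $h(\mathbb Z^3+\frac12\mathbf e_j+\frac12\mathbf e_l)$, where $\{i,j,l\}=\{1,2,3\}$. We identify a grid function with the function on $\mathbb R^3$ that is constant on the cube of side $h$ centred at each node.

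Extend $\varepsilon,\mu$ by one and $J$ by zero outside $\Omega$, and replace them by their means over these cubes. Replace $\partial_j$ by

$$
D_jv(x)=\frac{v(x+\frac h2\mathbf e_j)-v(x-\frac h2\mathbf e_j)}{h}.
$$

Electric unknowns at nodes outside $\Omega$ are set to zero and their equations are dropped. This is the staircase approximation, whose spatial accuracy is studied, for example, in [11]. We keep the magnetic unknowns at all nodes; those without an electric neighbour in $\Omega$ remain zero.

The resulting operators $A_h,B_h$ are bounded and skew-adjoint in the $L^2(\mathbb R^3)$ inner product weighted by the averaged coefficients. Let $U_n^h$ be the corresponding solution of (1.2). In this section norms are taken over $\mathbb R^3$.

**Theorem 9.** *Let the medium have Lipschitz inclusions, and assume $\omega(J(t),\delta)\le C\delta^{1/2}$ for $0\le t\le T$. Then, for all $\tau,h>0$ with $\tau+h\le\delta_0$,*

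$$
\|U_n^h-\tilde u(t_n)\|+\tau\|B_hU_n^h\|\le C(\tau+h)^{1/2}.
$$

*If (3.1) holds with $\lambda=1/2$, then there is $\theta>0$ such that, for all small $\tau=t/n$ and all $h\le\theta\tau$,*

$$
\|U^h_n-\tilde u(t)\|\ge c\,\tau^{1/2}.
$$

The condition on $J$ is satisfied, for instance, if $J(t)$ is bounded in $H^1(\Omega)^3$.

*Proof.* Put $\delta=\tau+h$, and let $S_\delta$ be the mollifier of Appendix A. Let $m_i$ denote averaging over the centred segment of length $h$ in direction $i$. For a field $v$ of electric or magnetic type, let $\mathcal Iv$ be the grid function whose $i$-th component has the nodal values $m_i(S_\delta v)_i$. Since $S_\delta E$ is supported in $\Omega$ at distance at least $\delta$ from the wall, $\mathcal IE$ vanishes at the nodes outside $\Omega$.

As $D_j=m_j\partial_j$, at the nodes we have

$$
(\operatorname{curl}_h\mathcal Iv)_i=m_jm_l(\operatorname{curl}S_\delta v)_i .
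$$

By Lemma 5, $\omega(\cdot,\delta)=\mathcal O(\delta^{1/2})$ for $u_n$ and $\partial_\tau u_n$. The same holds for $\operatorname{curl}E=-\mu H'$ and $\operatorname{curl}H=\varepsilon E'+J$. From (A.3) and (A.4) we therefore obtain

$$
\|\mathcal Iv-\tilde v\|+\delta\|B_h\mathcal Iv\|\le C\delta^{1/2}\qquad(v=u_n,\ \partial_\tau u_n), \tag{4.1}
$$

$$
\|\operatorname{curl}_h\mathcal Iv-\widetilde{\operatorname{curl}v}\|\le C\delta^{1/2}\qquad(v=E(t_n),\ H(t_n)). \tag{4.2}
$$

For $H$, the norm in (4.2) is taken over the cubes of the electric nodes in $\Omega$.

Apply Lemma 1 to $A_h,B_h$ with $V_n=\mathcal Iu_n$ and $Q_n=0$. At an electric node in $\Omega$, the defect $d_n$ multiplied by the averaged permittivity is the cube mean of

$$
\varepsilon\,\partial_\tau\mathcal IE_n-\operatorname{curl}_h\mathcal I\bar H_n+\tilde J(t_n-k),
$$

where $(E_n,H_n)=u_n$. By (4.1) and (4.2), this function differs from $\varepsilon$ times the electric part of $\tilde r_n$ by $\mathcal O(\delta^{1/2})$ in $L^2$. Taking cube means does not increase the $L^2$ norm. The magnetic nodes are treated in the same way, so $d_n=\mathcal O(\delta^{1/2})$. Also $g_n=\mathcal O(\tau\delta^{-1/2})$ by (4.1). Lemma 1 and (4.1) now give the upper bound.

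For the lower bound let $h\le\theta\tau$ with $\theta\le1$, and choose a multiple $\delta$ of $h$ in $[\theta\tau,2\theta\tau]$. Telescoping gives $\|v(\cdot+\delta\mathbf e_j)-v\|\le\delta\|D_jv\|$ for every grid function $v$. As in (3.2),

$$
c_1(\theta\tau)^{1/2}\le C\|U_n^h-\tilde u(t)\|+C\theta\tau^{1/2}.
$$

The assertion follows on taking $\theta$ small. $\blacksquare$

Letting $\tau\to0$ in the upper bound shows that the spatial discretization alone has error $\mathcal O(h^{1/2})$. For large Courant numbers $\tau/h$, the error in Theorem 9 is therefore caused by the time stepping.

## 5 Conclusions

The ADI scheme for Maxwell's equations converges on all bounded Lipschitz domains, with an order that depends on the geometry. For Lipschitz inclusions, the order is exactly $1/2$ as soon as the electric field jumps across a smooth piece of wall or interface that is not aligned with the axes. Refining the spatial grid does not remove this error. One divergence cleaning at the output time raises the order of the time discretization to one.

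The bound for the projected approximation and the constant (1.3) have been proved with the space variable continuous. Their counterparts on a staircased grid, and the case of conducting media, are not treated here.

## Appendix A. Proof of Lemma 2

The lemma is a scaled form of the regular decomposition of Birman & Solomyak [2]. The proof combines shifted mollifiers, cf. Ern & Guermond [8], with an averaged homotopy formula of the kind used by Costabel & McIntosh [5].

Cover $\overline\Omega$ by finitely many balls $O_i$, each centred on $\partial\Omega$ or having its closure in $\Omega$. Take $\chi_i\in C_c^\infty(O_i)$ with $\sum_i\chi_i=1$ on $\overline\Omega$. Since $\Omega$ is Lipschitz, we can choose the balls, vectors $a_i$ and $\delta_0\in(0,1]$ such that

$$
x+t(a_i+y)\in\Omega\qquad(x\in\overline\Omega\cap O_i,\ 0<t\le\delta_0,\ |y|\le2) \tag{A.1}
$$

and $\delta_0(|a_i|+2)<\operatorname{dist}(\operatorname{supp}\chi_i,\partial O_i)$. For an interior ball, $a_i$ may be chosen freely, and differently for the two fields, if $\delta_0$ is small enough.

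For $0<t\le\delta_0$ and $|y|\le1$, we call the shift $\zeta=t(a_i+y)$ *admissible for $H$* and the shift $\zeta=-t(a_i+y)$ *admissible for $E$*.

Let $(E,H)\in D(M)$. Let $v_i$ be $\chi_iE$ or $\chi_iH$, and let $c_i=\operatorname{curl}v_i$ in $\Omega$. Extend both by zero. Integrating the identity $(\zeta\cdot\nabla)v=\nabla(\zeta\cdot v)+\operatorname{curl}v\times\zeta$ along an admissible shift gives, by density,

$$
v_i(\cdot+\zeta)-v_i=\nabla p_\zeta+q_\zeta,\qquad p_\zeta=\int_0^1\zeta\cdot v_i(\cdot+t\zeta)\,dt,\quad q_\zeta=\int_0^1c_i(\cdot+t\zeta)\times\zeta\,dt. \tag{A.2}
$$

For $E$ this holds on $\mathbb R^3$. All terms vanish outside $\Omega$ by (A.1), so $p_\zeta\in H_0^1(\Omega)$. For $H$ it holds in $\Omega$, because for $x\in\Omega$ the segment from $x$ to $x+\zeta$ either lies in $\Omega$ or misses $\operatorname{supp}\chi_i$. In this case $p_\zeta\in H^1(\Omega)$. In both cases $\|p_\zeta\|\le|\zeta|\,\|v_i\|$ and $\|q_\zeta\|\le|\zeta|\,\|c_i\|$.

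Let $\varrho\ge0$ be smooth, supported in the open unit ball, and of integral one. Put $\zeta(y)=\pm\delta(a_i+y)$, with the admissible sign, and

$$
S^i_\delta g=\int\varrho(y)\,g(\cdot+\zeta(y))\,dy .
$$

The convolution kernel has integral one and its gradient has integral zero. Hence

$$
\sup_{|x'-x|\le3\delta}\Big(|S^i_\delta g(x')-g(x)|+\delta|\nabla S_\delta^ig(x')|\Big)\le C\delta^{-3}\int_{|\zeta|\le C\delta}|g(x+\zeta)-g(x)|\,d\zeta. \tag{A.3}
$$

The right-hand side has $L^2$ norm at most $C\omega(g,\delta)$.

Define $S_\delta E$ and $S_\delta H$ as $\sum_iS_\delta^iv_i$. By (A.1), $S_\delta E$ is supported in $\Omega$ at distance at least $\delta$ from the wall. Moreover,

$$
\operatorname{curl}S_\delta^iv_i=S_\delta^ic_i. \tag{A.4}
$$

For $E$ this holds everywhere. For $H$ it holds at all points at distance less than $\delta$ from $\Omega$, since the ball over which one averages then lies in $\Omega$ or misses $\operatorname{supp}\chi_i$. Note also that $\sum_ic_i$ is the curl of the field, and that $\omega(\chi g,\delta)\le C(\omega(g,\delta)+\delta\|g\|)$ for $\chi\in C_c^\infty(\mathbb R^3)$.

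Now average (A.2) with weight $\varrho(y)$, and call the averages $p_i$ and $q_i$. In $\Omega$ we obtain

$$
w_i:=v_i+\nabla p_i=S^i_\delta v_i-q_i,\qquad \|q_i\|\le C\delta\|c_i\| .
$$

The Fourier transform of $q_i$ is

$$
\hat q_i(\xi)=\hat c_i(\xi)\times\delta\int_0^1\Phi(t\delta\xi)\,dt,\qquad \Phi(\xi)=\pm\int\varrho(y)(a_i+y)e^{\pm\mathrm i(a_i+y)\cdot\xi}\,dy .
$$

As $\Phi$ is a Schwartz function, the multiplier is bounded by

$$
C\delta\int_0^1(1+t\delta|\xi|)^{-2}dt\le C/|\xi| .
$$

Thus $\|\nabla q_i\|\le C\|c_i\|$. Together with (A.3) this yields

$$
\|w_i-v_i\|+\delta\|w_i\|_{H^1}\le C\big(\omega(v_i,\delta)+\delta\|v_i\|+\delta\|c_i\|\big).
$$

For $E$, the field $S^i_\delta v_i-q_i\in H^1(\mathbb R^3)^3$ vanishes outside $\Omega$, so $w_i\in H_0^1(\Omega)^3$. Summation over $i$ proves the lemma. $\blacksquare$

## Appendix B. Proof of Lemma 5

We adapt the translation method of Savaré [18] for scalar elliptic problems. Use the notation of Appendix A and assume $\|z\|_Z\le1$. Fix $i$ and write $v=v_i$. Let $\alpha=\varepsilon$ for the electric field and $\alpha=\mu$ for the magnetic field. For an admissible shift $\zeta$ put

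$$
v^\zeta=v(\cdot+\zeta),\qquad m(x)=\tilde\alpha(x)-\tilde\alpha(x-\zeta).
$$

Choose the balls so small that each meets at most one of the surfaces $\partial\Omega$, $\partial\Omega_l$. If $O_i$ meets $\partial\Omega_l$, choose $a_i$ so that the admissible shifts point into $\Omega_l$ when $\alpha$ is larger on the inside, and out of $\Omega_l$ otherwise. Then, for every ball,

$$
m\ge-C|\zeta|\quad\text{on }\Omega\cap\operatorname{supp}\chi_i. \tag{B.1}
$$

For a ball at the wall this holds because either $x-\zeta\in\Omega$ and $|m(x)|\le C|\zeta|$, or $x-\zeta\notin\Omega$ and $m(x)=\alpha(x)>0$.

A change of variables gives $\int_\Omega\alpha|v^\zeta|^2=\int_\Omega(\alpha-m)|v|^2$. Expanding the square and using (A.2), we find

$$
\int_\Omega\alpha|v^\zeta-v|^2+\int_\Omega m|v|^2=-2\int_\Omega\alpha v\cdot(\nabla p_\zeta+q_\zeta). \tag{B.2}
$$

For the electric field, $\chi_ip_\zeta\in H^1_0(\Omega)$, and so

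$$
\int_\Omega\varepsilon v\cdot\nabla p_\zeta=-\int_\Omega\big(\chi_i\operatorname{div}(\varepsilon E)+\varepsilon E\cdot\nabla\chi_i\big)p_\zeta .
$$

For the magnetic field, the definition of $Z$ gives

$$
\int_\Omega\mu v\cdot\nabla p_\zeta=-\int_\Omega(\mu H\cdot\nabla\chi_i)\,p_\zeta .
$$

In both cases the right-hand side of (B.2) is at most $C|\zeta|$. By (B.1) we have $|m|\le m+2C|\zeta|$ on the support of $v$, whence

$$
\int_\Omega|v^\zeta-v|^2+\int_\Omega|m|\,|v|^2\le C|\zeta| .
$$

Since $m=\alpha$ wherever $x\in\Omega$ and $x-\zeta\notin\Omega$, the second integral also controls $\int_{\mathbb R^3\setminus\Omega}|v^\zeta|^2$. Thus

$$
\|v^\zeta-v\|_{L^2(\mathbb R^3)}\le C|\zeta|^{1/2}.
$$

The same bound holds for $\tilde\alpha v$, because $m$ is bounded and

$$
(\tilde\alpha v)(x)-(\tilde\alpha v)(x-\zeta)=m(x)v(x)+\tilde\alpha(x-\zeta)\big(v(x)-v(x-\zeta)\big).
$$

Finally, every vector $\xi$ with $0<|\xi|\le\delta_0$ equals $|\xi|(a_i+\xi/|\xi|)-|\xi|a_i$. It is therefore a difference of two admissible shifts of length at most $C|\xi|$, and both bounds extend to all such $\xi$. For $|\xi|>\delta_0$ they are trivial. Summation over $i$ completes the proof. $\blacksquare$
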